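\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\title{Many Tur\'an exponents with a single threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\ex(n,H)$ for the largest size of an $H$-free graph of order $n$, and call
$r\in(1,2)$ a \emph{Tur\'an exponent} if $\ex(n,H)=\Theta(n^r)$ for some bipartite
graph $H$. Jiang and Qiu proved that $1+\frac{p}{kp+b}$ is a Tur\'an exponent for all
positive integers $p,k,b$ with $k\ge b$, by bounding the Tur\'an numbers of certain
subdivisions of $K_{p+1,t}$.

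We give a short proof of their theorem, for the same graphs. Both their proof and the
recent proof of the full rational exponent conjecture classify paths recursively, using a
rapidly growing sequence of thresholds. We replace this recursion by a local averaging
argument that needs only one threshold. As a by-product, the dependence of our bound on $t$
is that of the K\H{o}v\'ari--S\'os--Tur\'an and Bukh--Tait bounds, which are special cases.
\end{abstract}

\section{Introduction}

\subsection{The rational exponent conjecture}

For a graph $H$, the \emph{Tur\'an number} $\ex(n,H)$ is the greatest number of edges that
a graph on $n$ vertices can have without containing a copy of $H$. We call $r\in(1,2)$ a
\emph{Tur\'an exponent} if some bipartite graph $H$ satisfies $\ex(n,H)=\Theta(n^r)$.
Erd\H{o}s and Simonovits (see \cite{Erdos}) conjectured that all rationals in $(1,2)$ have
this property.

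Bukh and Conlon \cite{BC} proved the analogous statement for finite families of forbidden
graphs. Their construction also gives lower bounds for single graphs, so later work
concentrated on upper bounds. Using subdivisions of complete bipartite graphs, Conlon,
Janzer and Lee \cite{CJL} obtained the exponents $1+\frac{s}{sk+1}$, and Janzer
\cite{Janzer} obtained $1+\frac{s-1}{sk}$. Jiang and Qiu \cite{JQ} then found a common
generalization. In 2026 the whole conjecture was proved by the model GPT-6 Astra
(see \cite{AB}). An exposition of that proof was given by Conlon, Janzer, Jiang, Kim, Lee,
Liu, Longbrake and Yepremyan \cite{REC}.

\subsection{Results}

Our aim is a simpler proof of the theorem of Jiang and Qiu.

\begin{thm}[\cite{JQ}]\label{thm:main}
If $p,k,b$ are positive integers and $b\le k$, then $1+\frac{p}{kp+b}$ is a Tur\'an exponent.
\end{thm}

Every integer $q>p^2$ can be written as $kp+b$ with $1\le b\le p\le k$, which gives the
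following.

\begin{cor}[\cite{JQ}]
If $p,q$ are positive integers and $q>p^2$, then $1+\frac pq$ is a Tur\'an exponent.
\end{cor}

We quote two results, both of which are also quoted in \cite{JQ}: the Bukh--Conlon lower
bound and the standard reduction to almost-regular graphs. Everything else is proved below.

\subsection{Blowups of spiders and the Bukh--Conlon bound}

\begin{Definition}
Let $T$ be a tree with at least two edges. We regard its leaves as \emph{roots} and call
its other vertices \emph{inner}. The \emph{blowup} $t*T$ is formed from $t$ disjoint copies
of $T$ by identifying the $t$ copies of each root. For a nonempty set $A$ of inner vertices,
let $\rho(A)$ be the number of edges meeting $A$, divided by $|A|$. Let $\rho_T$ be the value
of $\rho$ on the set of all inner vertices. The tree is \emph{balanced} if
$\rho(A)\ge\rho_T$ for every $A$.
\end{Definition}

A proper $2$-coloring of $T$ gives one of $t*T$, so blowups are bipartite.

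\begin{thm}[\cite{BC}]\label{thm:BC}
If $T$ is balanced and $t$ is sufficiently large in terms of $T$, then
$\ex(n,t*T)=\Omega(n^{2-1/\rho_T})$.
\end{thm}

\begin{Definition}
For $s\ge2$, an \emph{$s$-legged spider} is a union of $s$ paths of positive length, its
\emph{legs}, which start at a common \emph{center} and are otherwise disjoint. We write
$S^s_{b,k}$ for the spider whose first leg has length $b$ and whose other $s-1$ legs have
length $k$.
\end{Definition}

Throughout the paper $s\ge2$, $t\ge1$ and $k\ge b\ge1$ are integers, and
\[
S=S^s_{b,k},\qquad p=s-1,\qquad m=e(S)=kp+b,\qquad \alpha=p/m .
\]

\begin{prop}\label{prop:balanced}
The spider $S$ is balanced, and $2-1/\rho_S=1+\alpha$.
\end{prop}

\begin{proof}
There are $m-p$ inner vertices, so $\rho_S=m/(m-p)$. If $A$ contains the center, then at
least $|A|+p$ edges meet $A$, and $\rho(A)\ge1+p/(m-p)=\rho_S$. Otherwise each component of
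$S[A]$ is a path with $a\le k-1$ vertices that meets $a+1$ edges. Then
$\rho(A)\ge k/(k-1)\ge\rho_S$, because $m\ge kp$.
\end{proof}

Theorem \ref{thm:main} therefore follows from Theorem \ref{thm:BC} and the next upper bound.

\begin{thm}\label{thm:upper}
There is a constant $C=C(s,k,b)$ such that
$\ex(n,t*S)\le C\,t^{1-\alpha}n^{1+\alpha}$ for all $n$ and $t$.
\end{thm}

For fixed $t$ this is the upper bound of \cite{JQ}. The factor $t^{1-\alpha}$ costs no extra
work. Up to the value of $C$, the case $k=1$ is the K\H{o}v\'ari--S\'os--Tur\'an theorem
\cite{KST}, and the case $s=2$ is the bound of Bukh and Tait \cite{BT} for theta graphs.

A graph is \emph{$K$-almost-regular} if its maximum degree is at most $K$ times its minimum
degree. We use Jiang and Seiver's form of a lemma of Erd\H{o}s and Simonovits.

\begin{lem}[{\cite[Proposition 2.7]{JS}}]\label{lem:regular}
For every $\alpha\in(0,1)$ there are $K\ge1$ and $n_0$ with the following property. If
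$c\ge1$ and $n\ge n_0$, then every graph with $n$ vertices and at least $cn^{1+\alpha}$ edges
has, for some $N\ge1$, a $K$-almost-regular subgraph with $N$ vertices and at least
$\frac{2c}{5}N^{1+\alpha}$ edges.
\end{lem}

\begin{thm}\label{thm:regular}
For every $K\ge1$ there is $C_0=C_0(s,k,b,K)\ge1$ such that every $K$-almost-regular
$t*S$-free graph on $n$ vertices has maximum degree at most $C_0t^{1-\alpha}n^{\alpha}$.
\end{thm}

Theorem \ref{thm:regular} and Lemma \ref{lem:regular}, applied with $c=2C_0t^{1-\alpha}$,
give Theorem \ref{thm:upper} with $C=\max\{2C_0,n_0\}$. So our task is to prove
Theorem \ref{thm:regular}.

\subsection{Relation to earlier proofs}

The proofs in \cite{JQ} and \cite{REC} both rest on the admissible paths of \cite{CJL}.
These are defined by recursion on the length $j$, using thresholds $f(j,L)$ of which each is
much larger than the one before. Jiang and Qiu need a second recursion of this kind for
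spiders, and they have separate constructions for long and for short heavy paths. The proof
in \cite{REC} passes by random sampling to a family of paths with controlled intersections.
It then iterates an operation on rooted graphs, which has to be shown to preserve
balancedness. That proof reaches every rational exponent, but it becomes no shorter when
restricted to Theorem \ref{thm:main}. Indeed, for $b\le p$ it derives $1+\frac{p}{kp+b}$ from
the exponent $2-\frac bp$, which can be any rational in $[1,2)$.

Our proof has no admissible paths or spiders, no sequence of thresholds, no random sampling
and no iteration on the forbidden graph. It consists of a deletion process and two greedy
embeddings. The shapes of the embeddings are not new. In Lemma \ref{lem:path} we embed a
tree among the last edges of many paths and then join it to neighbors of one vertex. This is
the strategy of \cite[Section 3.1]{REC}, which develops that of \cite{CJL}.
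Lemma \ref{lem:spider} is Janzer's method of lengthening legs \cite{Janzer}, carried out one
leg at a time. The deletion process is a variant of the cleaning in \cite{Janzer} and in the
appendix of \cite{JQ}, and the count that follows it plays the role of the negligibility
lemma of Jiang, Jiang and Ma \cite{JJM}.

The new step is the averaging in Lemma \ref{lem:path}. The earlier arguments for paths of
length $j$, in a graph of maximum degree $\Delta$, need a set of endpoints whose size has
order $\Delta^{j-1}$. To find one, they must already control the number of shorter paths
between two vertices, and this is what forces the recursion. We never estimate the number of
endpoints and assume nothing about shorter paths. As a result, the subtrees of $S$ can be
treated independently, all with the same threshold.

Section 2 contains the definitions, Section 3 proves Theorem \ref{thm:regular}, and Section 4
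adds two remarks.

\section{Notation and preliminaries}

Fix $K\ge1$ and put
\[
H=t*S,\qquad h=|V(H)|,\qquad \eps=\frac{1}{2s(4K)^m},\qquad L=2h\,(s/\eps)^s .
\]
Note that $m<h\le t(m+1)$, so $L$ is at most $t$ times a constant depending on $s,k,b,K$.

From now on $G$ is a graph with $n$ vertices and maximum degree $\Delta$. A \emph{copy} of a
tree $T$ is an injective homomorphism from $T$ to $G$, and its \emph{leaf vector} is its
restriction to the leaves of $T$. By the leaves and inner vertices of a copy we mean the
images of those of $T$. There are at most $n\Delta^{e(T)}$ copies of $T$. If $T$ is a subtree
of $S$, then each of them extends to at most $\Delta^{m-e(T)}$ copies of $S$.

\begin{Definition}
A \emph{path piece} is a path in $S$ of length at least $2$ and at most $k$. A
\emph{spider piece} is an $s$-legged spider in $S$, with the same center as $S$, in which
every two legs have total length greater than $k$. A \emph{piece} is a subtree of either kind.
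\end{Definition}

There are at most $2^m$ pieces, and each has at most $s$ leaves.

\begin{lem}\label{lem:piece}
If $U\subsetneq V(S)$ contains the leaves of $S$, then some piece has all of its leaves in
$U$ and none of its inner vertices in $U$.
\end{lem}

\begin{proof}
Take a component of $S-U$ together with its neighbors in $U$. If the component misses the
center, we get a path inside one leg, which is a path piece. Otherwise we get an $s$-legged
spider. Either it is a spider piece, or two of its legs form a path piece.
\end{proof}

\begin{Definition}
A nonempty family $\cF$ of copies of a piece $T$ is \emph{flexible} if every $F\in\cF$
satisfies the following two conditions.
\begin{itemize}
\item[(A)] For every set $W$ of at most $L$ vertices of $G$, some member of $\cF$ has the
same leaf vector as $F$ and has no inner vertex in $W$.
\item[(B)] For every leaf $u$ of $T$, at least $\eps\Delta$ members of $\cF$ agree with $F$
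on $T-u$.
\end{itemize}
\end{Definition}

While we build a copy of $H$, we call a vertex of $G$ \emph{used} once it has been placed in
that copy. Fewer than $h$ vertices are used until the copy is complete. Hence (A) lets us
keep the leaves of a member and make all of its inner vertices unused. If $\eps\Delta\ge h$,
then (B) lets us move any one leaf to an unused vertex and keep everything else. Both moves
stay inside $\cF$.

\section{Proof of Theorem \ref{thm:regular}}

\subsection{Overall structure of the proof}

The following two lemmas, proved in the next two subsections, say that a flexible family
forces a copy of $H$.

\begin{lem}\label{lem:path}
If $\eps\Delta\ge h$ and $G$ has a flexible family of copies of a path piece, then $G$
contains $H$.
\end{lem}

\begin{lem}\label{lem:spider}
If $\eps\Delta\ge h$ and $G$ has a flexible family of copies of a spider piece, then $G$
contains $H$.
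\end{lem}

We deduce the theorem by showing that, when there is no flexible family, many copies of $S$
can be recovered from their leaves with a bounded number of guesses.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $G$ be $K$-almost-regular and $H$-free. It is enough to show that
\begin{equation}\label{eq:goal}
\Delta\le 4K(mL)^{1-\alpha}n^{\alpha}.
\end{equation}
If $\eps\Delta<h$, then $\Delta\le\min\{L,n\}\le L^{1-\alpha}n^\alpha$. So assume that
$\eps\Delta\ge h$.

For each piece $T$ separately, start with all copies of $T$ and apply the following rules in
any order, for as long as one of them deletes something.
\begin{itemize}
\item[(a)] If there are a leaf vector $\mathbf x$ and a set $W$ of at most $L$ vertices such
that every remaining copy with leaf vector $\mathbf x$ has an inner vertex in $W$, delete
these copies and put $W_T(\mathbf x)=W$.
\item[(b)] If there are a leaf $u$ of $T$ and a copy of $T-u$ that extends to fewer than
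$\eps\Delta$ remaining copies, delete these copies and call them \emph{exceptional}.
\end{itemize}
A nonempty family that survives both rules is flexible. So, by Lemmas \ref{lem:path} and
\ref{lem:spider}, every copy is eventually deleted. Rule (a) is applied at most once to each
$\mathbf x$, so $W_T(\mathbf x)$ is unambiguous, and
\begin{equation}\label{eq:hit}
\text{a non-exceptional copy of $T$ with leaf vector $\mathbf x$ has an inner vertex in
$W_T(\mathbf x)$.}
\end{equation}
Rule (b) is applied at most once to each $u$ and each copy of $T-u$. Hence at most
$sn\Delta^{e(T)-1}\cdot\eps\Delta=s\eps n\Delta^{e(T)}$ copies of $T$ are exceptional.

Call a copy of $S$ \emph{good} if none of its restrictions to pieces is exceptional. The
minimum degree of $G$ is at least $\Delta/K\ge h/(\eps K)\ge2m$, so greedy embedding gives at
least $n(\Delta/2K)^m$ copies of $S$. At most
$2^ms\eps n\Delta^m=\frac12n(\Delta/2K)^m$ of them are not good.

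To bound the number of good copies from above, we reveal a good copy one vertex at a time.
There are at most $n^s$ choices for its leaves. Suppose it is known on a set
$U\subsetneq V(S)$ containing the leaves, and take a piece $T$ for $U$ from
Lemma \ref{lem:piece}. The leaf vector $\mathbf x$ of the restriction to $T$ is known. By
\eqref{eq:hit}, some inner vertex of $T$ is mapped into $W_T(\mathbf x)$. There are at most
$mL$ choices for this vertex and its image, and we add the vertex to $U$. After $m-p$ steps
the whole copy is known. Therefore
\[
\tfrac12\,n\,(\Delta/2K)^m\le n^{s}(mL)^{m-p},
\]
which implies \eqref{eq:goal}.
\end{proof}

\subsection{Building $t*S$ from a flexible family of paths}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Let $\cF$ be the family. We write its members as sequences $v_0v_1\cdots v_j$, where
$2\le j\le k$, and we write $x\to y$ if some member starts at $x$ and ends at $y$.

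Fix a vertex $x$ at which some member starts. Let $E$ be the set of pairs $(v_{j-1},v_j)$
that come from members starting at $x$. Let $Z$ and $Y$ be the sets of first and of second
coordinates of these pairs. We regard $E$ as a bipartite graph between disjoint copies of
$Z$ and $Y$. Every $y\in Y$ has degree at least $L$ in $E$, since otherwise its neighborhood
would be a set $W$ violating (A). Every $z\in Z$ has degree at least $\eps\Delta$ by (B), so
$|E|\ge\eps\Delta|Z|$.

For a set $X$ of $p$ vertices, let
\[
Y_X=\{y\in Y:\ x'\to y\text{ for all }x'\in X\},
\]
and let $E_X$ be the set of pairs $(z,y)\in E$ with $y\in Y_X$. We look for an $X$ that makes
$E_X$ dense.

Consider the pairs $(w,X)$ in which $w\in N_G(x)$ and $X$ is a $p$-subset of $N_G(w)$. There
are at most $\Delta^{p+1}$ of them. Fix $y\in Y$. By (A), at least $L$ vertices $w$ occur as
the second vertex of a member from $x$ to $y$. By (B), applied to the first vertex of that
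member, each such $w$ has at least $\eps\Delta$ neighbors $x'$ with $x'\to y$. Since
$\eps\Delta\ge p$, it follows that $y\in Y_X$ for at least $L(\eps\Delta/p)^p$ pairs $(w,X)$.
By averaging, some $X$ satisfies
\[
|E_X|\ \ge\ \frac{L(\eps\Delta/p)^p}{\Delta^{p+1}}\,|E|
\ \ge\ L\eps(\eps/p)^p\,|Z|\ \ge\ 2h|Z| .
\]
We also have $|E_X|\ge L|Y_X|\ge2h|Y_X|$, and so $|E_X|\ge h(|Z|+|Y_X|)$. Repeatedly deleting
vertices of degree less than $h$ therefore leaves a nonempty subgraph $B$ of $E_X$ with
minimum degree at least $h$.

Let $r_1,\dots,r_s$ be the roots of $H$, where $r_1$ belongs to the first leg of $S$. On each
of the $tp$ legs that end in $\{r_2,\dots,r_s\}$, call the last $j$ edges the \emph{tail}.
Deleting $r_2,\dots,r_s$ and the inner vertices of all tails from $H$ leaves a tree $Q$. The
vertices of $Q$ at which the tails start are all at distance $b+k-j$ from $r_1$, so they lie
in one color class of $Q$.

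Map $r_2,\dots,r_s$ bijectively to $X$. Then embed $Q$ greedily in $B$, sending that color
class into $Y_X$ and always choosing an unused vertex of $G$. This is possible because $B$
has minimum degree at least $h$. Each tail now has to join some $x'\in X$ to some $y\in Y_X$,
and $x'\to y$ for every such pair. By (A), we can embed the tails one after another as
members of $\cF$ with unused inner vertices. This completes a copy of $H$.
\end{proof}

\subsection{Building $t*S$ from a flexible family of spiders}

\begin{proof}[Proof of Lemma \ref{lem:spider}]
Let $\cF$ be a flexible family of copies of the spider piece $T$. Let $d_i\ge0$ be the length
of the $i$-th leg of $S$ minus the length of the $i$-th leg of $T$. Fix $F_0\in\cF$. Let
$r_i$ be the $i$-th leaf of $F_0$ if $d_i$ is even, and the neighbor of that leaf in $F_0$ if
$d_i$ is odd. Two of the $r_i$ could coincide only at the center. This would require two legs
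of $T$ of length $1$ with $d_i$ odd, and hence $k\ge2$, contrary to the definition of a spider
piece. So $r_1,\dots,r_s$ are distinct. They will be the roots of $H$, and we declare them used.

We now construct a copy of $S$ with leaf vector $(r_1,\dots,r_s)$, each of whose inner
vertices is unused at the time it is chosen. Doing this $t$ times gives $H$.

Start with $F=F_0$ and with the one-vertex paths $P_i=r_i$. For each $i$ with $d_i$ odd, in
turn, use (B) to move the $i$-th leaf of $F$ to an unused vertex. This vertex is adjacent to
$r_i$, and we append it to $P_i$. Now, for every $i$,
\begin{equation}\label{eq:inv}
\text{$P_i$ ends at the $i$-th leaf of $F$, and $d_i-e(P_i)$ is even and nonnegative.}
\end{equation}
As long as $e(P_i)<d_i$ for some $i$, lengthen $P_i$ by two edges as follows. Use (A) to
replace $F$ by a member with the same leaf vector and unused inner vertices, and append to
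$P_i$ the neighbor of the $i$-th leaf in this member. Then use (B) to move the $i$-th leaf to
an unused vertex, and append that vertex as well. The other leaves stay where they are, so
\eqref{eq:inv} is preserved.

When $e(P_i)=d_i$ for all $i$, use (A) once more to make the inner vertices of $F$ unused.
Then $F\cup P_1\cup\dots\cup P_s$ is the required copy of $S$.
\end{proof}

This completes the proof of Theorem \ref{thm:regular}, and with it the proofs of
Theorems \ref{thm:upper} and \ref{thm:main}.

\section{Concluding remarks}

Jiang and Qiu also obtain exponents near $2$, by applying a reduction of Kang, Kim and Liu
\cite{KKL} to the graphs $t*S^s_{b,k}$. Since we have proved the upper bound for the same
graphs, that deduction applies without change.

Janzer \cite{Janzer} conjectured the corresponding upper bound for every balanced spider, and
we do not prove this. The deletion process, the count of good copies and
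Lemma \ref{lem:spider} work for any spider whose legs have length at most $k$. The shape
$(b,k,\dots,k)$ is needed only in Lemma \ref{lem:path}. There, all legs but one must be long
enough to contain a tail, and all tails must start in the same color class of $Q$.

\end{document}
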